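# A short proof of the Hamel–Nadirashvili–Russ eigenvalue comparison theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamel, Nadirashvili and Russ compared the principal Dirichlet eigenvalue of $-\operatorname{div}(A\nabla)+v\cdot\nabla+V$ with that of a radial operator on a ball whose coefficients obey the same constraints. Their proof uses a new rearrangement and three successive approximations. We show that the ordinary Schwarz symmetrization of the eigenfunction is already a good test function for the radial operator. The resulting short proof needs neither regularity of the data nor a sign condition on the eigenvalue.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge1$, be a nonempty bounded open set, and let $B=B_R$ be the centered ball of the same volume. Consider
$$L=-\operatorname{div}(A\nabla)+v\cdot\nabla+V,\qquad A(x)\xi\cdot\xi\ge\Lambda(x)|\xi|^2,$$
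where $A,\Lambda,v,V$ are bounded and measurable and $\operatorname{ess\,inf}\Lambda>0$. The principal eigenvalue $\lambda_1(\Omega,A,v,V)$ is the Dirichlet eigenvalue that has a positive eigenfunction.

We write $r=|x|$, $e_r=x/r$, $V^-=\max(-V,0)$ and $\mu_g(t)=|\{g>t\}|$. The radially nonincreasing and nondecreasing functions on $B$ with the same distribution as $g$ are denoted by $g^\star$ and $g_\star$. Radial functions are identified with their profiles.

Call a pair $(\Lambda^*,\omega^*)$ of radial functions on $B$ *admissible* if
$$\operatorname{ess\,inf}\Lambda\le\Lambda^*\le\operatorname{ess\,sup}\Lambda,\qquad 0\le\omega^*\le\|v\|_\infty,$$
$$\int_B\frac1{\Lambda^*}=\int_\Omega\frac1\Lambda,\qquad \int_B\frac{(\omega^*)^2}{\Lambda^*}=\int_\Omega\frac{|v|^2}{\Lambda}.$$
For radial coefficients, abbreviate
$$\ell(\Gamma,\omega,W)=\lambda_1(B,\Gamma\,\mathrm{Id},\omega e_r,W).$$

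The main theorem of Hamel, Nadirashvili and Russ is the following.

**Theorem 1** ([HNR, Theorem 2.1]). *Let $\Omega$ be a bounded $C^2$ domain, let $A\in W^{1,\infty}(\Omega)$ be symmetric, and let $V\in C(\overline\Omega)$. Assume $\lambda:=\lambda_1(\Omega,A,v,V)\ge0$.*

*(a) For every $\varepsilon>0$ there are an admissible pair $\Lambda^*,\omega^*\in C^\infty(\overline B)$ and radial functions $V^*\in L^\infty(B)$, $\overline V^*\in C^\infty(\overline B)$ such that*
$$V^*\le\overline V^*\le0,\qquad \mu_{V^*}=\mu_{-V^-},\qquad \mu_{|\overline V^*|}\le\mu_{V^-},$$
$$\ell(\Lambda^*,\omega^*,V^*)\le\ell(\Lambda^*,\omega^*,\overline V^*)\le\lambda+\varepsilon .$$

*(b) If $\Lambda$ is a constant $\gamma$, there are bounded radial functions $\omega_0^*\ge0$ and $V_0^*\le0$ such that $\ell(\gamma,\omega_0^*,V_0^*)\le\lambda$, with $\|\omega_0^*\|_q\le\|v\|_q$ for $q\in\{2,\infty\}$ and $\|V_0^*\|_q\le\|V^-\|_q$ for $1\le q\le\infty$.*

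### Previous work

The only proof of the full theorem that I know is the original one [HNR, §§3, 5.1, 5.2, 7.1]. It approximates the coefficients by smooth ones under exact constraints, and the eigenfunction by analytic functions with finitely many critical values. It then constructs a new rearrangement of these functions and proves pointwise differential inequalities between consecutive critical values. A further construction, by weak approximation, restores the distribution of the potential. Hamel and Russ [HR] later applied the method to semilinear equations, under the same regularity assumptions on $\Omega$ and $A$.

Special cases are older. Alvino and Trombetti [AT] proved a comparison with variable $\Lambda$ when $v=0$ and $V=0$. For constant $\Lambda$, comparison theorems with lower-order terms are due to Talenti [T] and Alvino, Trombetti and Lions [ATL], among others. See [HNR, §2.4] for the relation of [T] to part (b).

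### What is new

We deduce Theorem 1 from the following exact statement.

**Theorem 2.** *Let $\Omega$ be any bounded open set, with bounded measurable coefficients as above. Let $\lambda\in\mathbb R$, and let $u\in H_0^1(\Omega)$ be a weak solution of $Lu=\lambda u$ with $u>0$ a.e. Then there is an admissible pair $(\widehat\Lambda,\widehat\omega)$ such that*
$$\ell(\widehat\Lambda,\widehat\omega,V_\star)\le\lambda .$$

The proof (§3) involves no approximation. Its core is two applications of Cauchy–Schwarz and one integration by parts. A single smoothing step then gives Theorem 1 (§4).

Theorem 2 removes the regularity and symmetry hypotheses and the condition $\lambda\ge0$. It identifies the potential explicitly and retains its positive part. It also shows that, with bounded measurable radial coefficients, $\varepsilon$ can be dropped while all the constraints are kept. Whether $\varepsilon$ can be dropped was asked in [HNR, §2.5]. Section 5, which is not needed for Theorem 1, recovers the strict inequalities of [HNR] when $\Omega$ is not a ball.

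Several ingredients have precedents.

- Averaging over level sets is a form of the pseudo-rearrangement of Alvino and Trombetti (see [AT]) and the relative rearrangement of Mossino and Temam [MT].
- Estimating the flux through level sets with an integrating factor belongs to Talenti's method [T, ATL].
- The formulas for $\widehat\Lambda$ and $\widehat\omega$, and the use of the weighted quotient (1) below, come from [HNR].
- Crasta and Fragalà [CF] also insert a Schwarz symmetrization into a weighted radial quotient, for a different operator, the normalized $p$-Laplacian.

No result from these papers is used below.

## 2. Three standard tools

### Radial operators are self-adjoint

Let $\Gamma,\omega,W$ be bounded and radial, with $\operatorname{ess\,inf}\Gamma>0$, and put $U(r)=\int_0^r\omega/\Gamma$. Then $U$ is Lipschitz and
$$-\operatorname{div}(\Gamma\nabla\psi)+\omega e_r\cdot\nabla\psi=-e^{U}\operatorname{div}(e^{-U}\Gamma\nabla\psi).$$
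Rayleigh's principle therefore gives
$$\ell(\Gamma,\omega,W)=\min_{0\ne\psi\in H^1_0(B)}\frac{\int_B(\Gamma|\nabla\psi|^2+W\psi^2)e^{-U}}{\int_B\psi^2e^{-U}}.\tag{1}$$
In particular, $\ell$ is nondecreasing in $W$.

### Schwarz symmetrization

Let $u\in H^1_0(\Omega)$ be positive a.e., and set $w=u^\star$. By the Pólya–Szegő theorem, $w\in H_0^1(B)$; see [K]. Its profile is thus locally absolutely continuous on $(0,R]$, positive on $(0,R)$, and zero at $R$. Put
$$p=|\nabla w|=-w'.$$

Let $P$ denote perimeter in $\mathbb R^n$. We use the isoperimetric inequality $P(\{u>t\})\ge P(\{w>t\})$ and the coarea formula
$$\int_\Omega h(u)|\nabla u|=\int_0^\infty h(t)\,P(\{u>t\})\,dt\qquad(h\ge0\text{ Borel}),$$
which also holds for $w$; see [AFP, M].

### Conditional expectation given $u$

A *function of $w$* means a function equal a.e. to $\beta\circ w$ for some Borel $\beta$. Since $u$ and $w$ have the same distribution, the Radon–Nikodym theorem associates to each $g\in L^1(\Omega)$ a unique integrable function of $w$, written $\langle g\rangle$, such that
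$$\int_B\langle g\rangle\,h(w)=\int_\Omega g\,h(u)\qquad\text{for all bounded Borel }h.\tag{2}$$
This is the conditional expectation of $g$ given $u$, transferred to $B$. It is linear and order preserving, and it preserves constants and integrals. For $g,g_1,g_2\in L^2(\Omega)$,
$$\langle gu\rangle=\langle g\rangle w,\qquad \langle g_1g_2\rangle^2\le\langle g_1^2\rangle\langle g_2^2\rangle .$$
In particular, it maps $L^2(\Omega)$ into $L^2(B)$.

To compare two integrable functions of $w$, it suffices to integrate them against $h(w)$ for all $0\le h\in C_c(\mathbb R)$.

There are at most countably many maximal intervals of radii on which $w$ is constant. On them $p=0$ a.e., and outside them $r$ is a monotone function of $w$. Hence *the product of $p$ with any measurable radial function is a function of $w$*.

## 3. Proof of Theorem 2

Pointwise relations are understood almost everywhere. Define
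$$a=\langle\Lambda^{-1}\rangle,\qquad b=\langle|v|^2\Lambda^{-1}\rangle,\qquad \widehat\Lambda=\frac1a,\qquad\widehat\omega=\sqrt{\frac ba}.$$
The properties of $\langle\cdot\rangle$ give
$$\frac1{\operatorname{ess\,sup}\Lambda}\le a\le\frac1{\operatorname{ess\,inf}\Lambda},\quad 0\le b\le\|v\|_\infty^2\,a,\quad \int_Ba=\int_\Omega\frac1\Lambda,\quad\int_Bb=\int_\Omega\frac{|v|^2}\Lambda.\tag{3}$$
These relations say exactly that $(\widehat\Lambda,\widehat\omega)$ is admissible. The corresponding function $U$ in (1) satisfies $U'=\sqrt{ab}$.

**Step 1: the flux.** Write the equation as
$$-\operatorname{div}(A\nabla u)=f,\qquad f=(\lambda-V)u-v\cdot\nabla u\in L^2(\Omega).$$
Let $z\in H_0^1(B)$ solve $-\Delta z=\langle f\rangle$. Then $z$ is radial, and $J=-z'\in L^2(B)$ satisfies
$$r^{n-1}J(r)=\int_0^r\langle f\rangle(s)\,s^{n-1}ds,\qquad \int_B\langle f\rangle\,\psi=-\int_BJ\,\partial_r\psi\quad\text{for }\psi\in H^1_0(B).\tag{4}$$
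We claim that
$$\text{(i) }\ p\le\langle|\nabla u|\rangle,\qquad\text{(ii) }\ \langle A\nabla u\cdot\nabla u\rangle=Jp,\qquad\text{(iii) }\ J\ge0 .$$

Let $0\le h\in C_c(\mathbb R)$. The coarea formula and the isoperimetric inequality give
$$\int_\Omega|\nabla u|\,h(u)\ge\int_Bp\,h(w).$$
Next put $H(t)=\int_0^th$. Testing the equation with $H(u)$, then using (2) and (4), gives
$$\int_\Omega (A\nabla u\cdot\nabla u)\,h(u)=\int_\Omega fH(u)=\int_B\langle f\rangle H(w)=\int_BJp\,h(w).$$
Since $p$ and $Jp$ are functions of $w$, this proves (i) and (ii).

For (iii), note that $F(r)=r^{n-1}J(r)$ extends continuously to $[0,R]$ with $F(0)=0$. Suppose $(r_1,r_2)$ is a component of $\{r\in(0,R):F(r)<0\}$. By (ii), $Jp\ge0$, so $p=0$ and $w$ is a positive constant on this interval. Since $w(R)=0$, we have $r_2<R$, and so $F(r_1)=F(r_2)=0$. But $\langle f\rangle$, being a function of $w$, is constant on the interval. By (4), $F$ is monotone there, so it vanishes there. This contradiction proves (iii).

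**Step 2: Cauchy–Schwarz twice.** By (ii), $\langle\Lambda|\nabla u|^2\rangle\le Jp$. Hence, by (i),
$$p^2\le\langle|\nabla u|\rangle^2\le\langle\Lambda^{-1}\rangle\langle\Lambda|\nabla u|^2\rangle\le aJp.\tag{5}$$
Thus $p\le aJ$; where $p=0$, this follows from (iii). Consequently,
$$\langle|v||\nabla u|\rangle^2\le\langle|v|^2\Lambda^{-1}\rangle\langle\Lambda|\nabla u|^2\rangle\le bJp\le abJ^2=(U'J)^2 .$$
Since $U'J\ge0$, the definition of $f$ gives
$$\langle f\rangle\le(\lambda-\langle V\rangle)\,w+U'J.\tag{6}$$

**Step 3: the drift cancels.** Take $\psi=we^{-U}\in H^1_0(B)$ in (4) and apply (6):
$$\int_B(Jp+U'Jw)\,e^{-U}=\int_B\langle f\rangle\,we^{-U}\le\int_B\big((\lambda-\langle V\rangle)w^2+U'Jw\big)e^{-U}.$$
All terms are integrable, because $J,p,w\in L^2(B)$. Therefore
$$\int_B\big(Jp+\langle V\rangle w^2\big)e^{-U}\le\lambda\int_Bw^2e^{-U}.\tag{7}$$

**Step 4: the potential.** This is the Hardy–Littlewood argument. For $0<s<R$ and $c=V_\star(s)$,
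$$\int_{B_s}(c-\langle V\rangle)\le\int_B\langle(c-V)^+\rangle=\int_\Omega(c-V)^+=\int_{B_s}(c-V_\star).$$
So $\int_{B_s}V_\star\le\int_{B_s}\langle V\rangle$ for all $s\le R$. Both $w$ and $e^{-U}$ are radially nonincreasing, so the superlevel sets of $w^2e^{-U}$ are centered balls. Integrating over the levels yields
$$\int_BV_\star\,w^2e^{-U}\le\int_B\langle V\rangle\,w^2e^{-U}.$$
With (7), this gives
$$\int_B\big(Jp+V_\star w^2\big)e^{-U}\le\lambda\int_Bw^2e^{-U}.\tag{8}$$
Finally, $Jp\ge\widehat\Lambda|\nabla w|^2$ by (5). Taking $\psi=w$ in (1) proves Theorem 2. ∎

## 4. Proof of Theorem 1

Apply Theorem 2 to the principal eigenfunction, and set $V^*=\min(V_\star,0)$. Then $\mu_{V^*}=\mu_{-V^-}$ and
$$\ell(\widehat\Lambda,\widehat\omega,V^*)\le\ell(\widehat\Lambda,\widehat\omega,V_\star)\le\lambda .$$
If $\Lambda\equiv\gamma$, then $\widehat\Lambda\equiv\gamma$, and (b) holds with $\omega_0^*=\widehat\omega$ and $V_0^*=V^*$. For (a), it remains to smooth the coefficients.

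**Diffusion and drift.** The constraints (3) are linear in $(a,b)$. They therefore survive any linear smoothing that preserves order, constants and integrals. To construct one, let $G_k(x)=k^n\pi^{-n/2}e^{-k^2|x|^2}$ and $d_k=1-G_k*\mathbf 1_B>0$. For bounded radial $g$ on $B$, put
$$S_kg=G_k*(g\mathbf 1_B)+d_k\,\frac{\int_Bg\,d_k}{\int_Bd_k}.$$
This function is radial and smooth on $\mathbb R^n$. Moreover:

- $S_k1=1$, and $\int_BS_kg=\int_Bg(1-d_k)+\int_Bg\,d_k=\int_Bg$.
- If $g\ge0$, then $S_kg$ is either everywhere positive or identically zero.
- $S_kg\to g$ a.e. in $B$, since $G_k$ is an approximate identity and $d_k\to0$ in $B$.

Hence $(S_ka,S_kb)$ satisfies (3), and
$$\Lambda_k=\frac1{S_ka},\qquad\omega_k=\sqrt{\frac{S_kb}{S_ka}}$$
form an admissible pair converging a.e. to $(\widehat\Lambda,\widehat\omega)$. Both functions are smooth on $\overline B$, by the second property.

**Potential.** Extend the profile of $V^*$ by $0$ for $r\ge R$. It remains nondecreasing. Let $V_k$ be the convolution of $V^*(|\cdot|+1/k)$ with a nonnegative radial mollifier supported in $B_{1/k}$. Then $V_k$ is smooth and radial, and
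$$V^*(r)\le V_k(r)\le V^*(r+2/k)\le0 .$$
Thus $V_k\to V^*$ a.e., and $\mu_{|V_k|}\le\mu_{|V^*|}=\mu_{V^-}$ on $B$.

**Conclusion.** By dominated convergence, $\int_0^r\omega_k/\Lambda_k\to U(r)$ uniformly on $[0,R]$. The quotient in (1) therefore converges for each fixed $\psi$, and so
$$\limsup_{k\to\infty}\ell(\Lambda_k,\omega_k,V_k)\le\ell(\widehat\Lambda,\widehat\omega,V^*)\le\lambda .$$
Take $(\Lambda^*,\omega^*,\overline V^*)=(\Lambda_k,\omega_k,V_k)$ with $k$ large. The remaining inequality in (a) follows from $V^*\le\overline V^*$ and (1). ∎

## 5. Complement: a uniform gap when $\Omega$ is not a ball

**Theorem 3.** *In Theorem 2, suppose that $\Omega$ does not coincide with a ball up to a null set, and that $K^{-1}\le\Lambda\le K$ and $|v|,|V|\le K$. Then the pair constructed in §3 satisfies*
$$\widehat\lambda:=\ell(\widehat\Lambda,\widehat\omega,V_\star)\le\lambda-\eta,$$
*where $\eta>0$ depends only on $\Omega$ and $K$.*

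*Proof.* Constants $C>0$ depend only on $\Omega$ and $K$. We have $0\le U\le K^2R$, and $|\widehat\lambda|\le C$ by (1).

There is $\delta\in(0,R)$, depending only on $\Omega$, with the following property: every measurable $E\subset\Omega$ with $|E|\ge|B_{R-\delta}|$ has perimeter at least $1+\delta$ times that of a ball of volume $|E|$. Otherwise there would be sets $E_j\to\Omega$ in measure with $\limsup P(E_j)\le P(B)$. Lower semicontinuity of perimeter would give $P(\Omega)\le P(B)$. This is impossible, because balls are the only equality cases of the isoperimetric inequality [M].

Let $S=\{R-\delta<r<R\}$. Repeat the proof of (i) with $h$ supported in $(0,w(R-\delta))$. Since $p=0$ a.e. on $\{w=w(R-\delta)\}$, we obtain $(1+\delta)p\le\langle|\nabla u|\rangle$ on $S$. By (5), $Jp\ge(1+\delta)\widehat\Lambda p^2$ on $S$. Define
$$Q(\psi)=\int_B\big(\widehat\Lambda|\nabla\psi|^2+(V_\star-\widehat\lambda)\psi^2\big)e^{-U},$$
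which is nonnegative on $H^1_0(B)$ by (1). Then (8) gives
$$Q(w)+\delta\int_S\widehat\Lambda|\nabla w|^2e^{-U}\le(\lambda-\widehat\lambda)\int_Bw^2e^{-U}.$$
It therefore suffices to prove
$$\int_B\psi^2\le C\Big(Q(\psi)+\int_S|\nabla\psi|^2\Big)\qquad\text{for }\psi\in H_0^1(B).\tag{9}$$
By density we may assume $\psi\in C_c^\infty(B)$.

Let $\phi>0$ be a minimizer in (1) for $\widehat\lambda$, and let $B'=B_{R-\delta/2}$. Harnack's inequality [GT, §8.8] gives $\sup_{B'}\phi\le C\inf_{B'}\phi$. Normalize $\phi$ so that $1\le\phi\le C$ on $B'$. Testing its equation with $\psi^2/\phi$ gives Picone's identity
$$Q(\psi)=\int_B\widehat\Lambda\,\phi^2\,|\nabla(\psi/\phi)|^2e^{-U}.$$
Now apply the Poincaré inequality
$$\int_{B'}g^2\le C\Big(\int_{B'}|\nabla g|^2+\int_{B'\cap S}g^2\Big)$$
to $g=\psi/\phi$. Since $B=B'\cup S$, we get $\int_B\psi^2\le C\big(Q(\psi)+\int_S\psi^2\big)$. Finally, $\int_S\psi^2\le C\int_S|\nabla\psi|^2$, because $\psi$ vanishes on $\partial B$. This proves (9). ∎

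Two further theorems of [HNR] follow. In both, the constant now depends on $A$ only through the bounds on $\Lambda$, and not on its Lipschitz norm. Under the hypotheses of [HNR], an upper bound is supplied by $\Lambda\le A_{11}$.

1. Smoothing as in §4 gives coefficients as in Theorem 1(a) whose eigenvalue $\lambda^*$ is at most $\lambda-\eta/2$. Also $\lambda^*\le C$ by (1). Hence $\lambda^*\le\lambda/(1+\theta)$ with $\theta=\eta/(2C)$. This is [HNR, Theorem 2.3].

2. The drift entered our estimates only through $|v\cdot\nabla u|\le|v||\nabla u|$. So $|v|$ may be replaced throughout by a constant $\tau_1\ge\|v\|_\infty$, and then $\omega_k\equiv\tau_1$. Apply the argument with zero potential, and use the monotonicity of $\lambda_1$ in the potential [BNV]. For $\|V\|_\infty\le\tau_2$ this gives
$$\ell(\Lambda^*,\tau_1,-\tau_2)\le\lambda_1(\Omega,A,v,0)-\tau_2-\eta/2\le\lambda_1(\Omega,A,v,V)-\eta/2,$$
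with $\eta$ independent of $\tau_2$. This is the Faber–Krahn inequality [HNR, Theorem 2.7].
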